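\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\restrict}{{\upharpoonright}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Hausdorff measure forcing and Galton--Watson percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borel subsets of $\R^3$ of non-$\sigma$-finite $2$-dimensional Hausdorff measure form a homogeneous notion of forcing, although the underlying $\sigma$-ideal is not homogeneous below any of them. This settles two problems of Elekes and Stepr\=ans that originate in a question of Zapletal. Up to equivalence, the same forcing arises from every Euclidean space and every gauge function for which the space is not $\sigma$-finite.

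\noindent\textbf{Keywords:} Hausdorff measures, idealized forcing, random closed sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Percolation is a way of making a set smaller by a controlled amount. A first moment estimate shows that what remains has economical covers, and an energy estimate shows that it still carries a measure. In this paper we use percolation to prune sets of non-$\sigma$-finite Hausdorff measure into a standard shape, and we draw conclusions about forcing.

Zapletal's monograph \cite{Za} studies the forcing that consists of the Borel sets outside a given $\sigma$-ideal, ordered by inclusion. Such a forcing is \emph{homogeneous} if it is equivalent to its restriction below any condition. The ideal is \emph{homogeneous} if the whole space can be mapped into any condition by a Borel function under which preimages of sets in the ideal are in the ideal. Zapletal remarks that the two properties go together in the cases he encounters. In \cite[Question 7.1.3]{Za} he asks for a proof that some of his forcings are not homogeneous, and he names as a typical case the ideal of subsets of $\R^3$ of $\sigma$-finite $2$-dimensional Hausdorff measure. Elekes and Stepr\=ans \cite{ES} gave a partial answer and closed their paper with four problems. The last two concern cardinal invariants of null ideals, which Goto \cite{Goto} has since shown to be independent of the dimension. We solve the first two.

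For a gauge function $\ph$, call a Borel set $A\subseteq\R^n$ \emph{$\ph$-large} if it is not a countable union of sets of finite $\HH^\ph$-measure. Let $\P_\ph(A)$ be the set of $\ph$-large subsets of $A$, ordered by inclusion. When $\ph(r)=r^s$ we write $\HH^s$ and $\P_s(A)$.

The known results both point toward inhomogeneity:
\begin{enumerate}
\item[(i)] M\'ath\'e \cite{Ma} proved that Hausdorff measures of different dimensions on the line are not Borel isomorphic, and
\item[(ii)] Elekes and Stepr\=ans \cite[Theorem 2.1]{ES} deduced from M\'ath\'e's work that the ideal of $\sigma$-finite sets for $\HH^2$ on $\R^3$ is not homogeneous.
\end{enumerate}
Problem 5.1 of \cite{ES} asks whether the forcing $\P_2(\R^3)$ is homogeneous. Problem 5.2 asks whether there is a large set below which the ideal is not homogeneous. In Sections \ref{sec:measures}--\ref{sec:ideals} we prove that
\begin{enumerate}
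\item[(i$'$)] any two large sets, for any two gauges, have large compact subsets on which the two measures are isomorphic up to a bounded factor; consequently all the forcings $\P_\ph(A)$ are equivalent, and $\P_2(\R^3)$ \emph{is} homogeneous; and
\item[(ii$'$)] the restriction of the ideal to a large set is \emph{never} homogeneous.
\end{enumerate}
Thus Zapletal's typical case separates the two notions of homogeneity. We make no claim about the other forcings in \cite{Za}.

Our starting point is the work of Diamondstone and Kjos-Hanssen \cite{DK}. Building on Hawkes \cite{Hawkes} and Lyons \cite{Lyons}, they use the two estimates above to locate the reals that lie on random Galton--Watson trees. Lemma \ref{perc} makes both estimates for one round of percolation with variable survival parameters, and it drives both (i$'$) and (ii$'$). The map in Section \ref{sec:measures} is a weighted form of their \emph{address} of a point in a closed set. Pruning a set in stages to control its measure goes back to Besicovitch \cite{B52}, and distribution functions are used to map sets onto intervals by Keleti, M\'ath\'e and Zindulka \cite{KMZ}. The idea of pulling a random set back along a given function, used in Section \ref{sec:ideals}, appears in Shelah and Stepr\=ans \cite[Section 3]{SS}; see also the random construction in \cite{Ma}.

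\section{Surviving percolation}\label{sec:perc}

A \emph{gauge} is a continuous nondecreasing function $\ph:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We regard $\HH^\ph$ as an outer measure, and write $\ph_k=\ph(2^{-k})$. Let $\Omega$ and $X$ be the sets of finite and infinite strings over the alphabet $\{0,1\}^n$. We write $\sigma\preceq\tau$ if $\tau$ extends $\sigma$. The \emph{cone} $[\sigma]$ is the set of infinite extensions of $\sigma$. For $U\subseteq\Omega$ let $[U]=\bigcup_{\sigma\in U}[\sigma]$ and
\[
\wt_\ph(U)=\sum_{\sigma\in U}\ph_{|\sigma|}.
\]
We say that $U$ \emph{covers} $E\subseteq X$ if $E\subseteq[U]$. The net measure on $X$ is
\[
\MM^\ph(E)=\lim_{k\to\infty}\inf\{\wt_\ph(U): U\text{ covers }E\text{ and }|\sigma|\ge k\text{ for all }\sigma\in U\}.
\]

Taking binary digits, with no expansion ending in ones, defines an injection $\iota:[0,1)^n\to X$. It has Borel range and continuous inverse, and the preimages of the cones of length $k$ are the half-open dyadic cubes of side $2^{-k}$. Such a cube is a union of $n^n$ sets of diameter at most $2^{-k}$. A set with diameter in $[2^{-k},2^{-k+1})$ meets at most $3^n$ such cubes. Hence
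\begin{equation}\label{net}
3^{-n}\MM^\ph(\iota E)\le \HH^\ph(E)\le n^n\MM^\ph(\iota E)\qquad(E\subseteq[0,1)^n).
\end{equation}
We shall identify subsets of $[0,1)^n$ with their images in $X$. This respects Borel sets, null sets and $\sigma$-finite sets. A compact subset of $X$ that lies in the range of $\iota$ is homeomorphic to its preimage.

Apart from $\HH^\ph$ and $\MM^\ph$, all our measures are finite Borel measures. The closed support of $\mu$ is denoted by $\supp\mu$.

\begin{df}
A measure $\mu$ on $X$ is \emph{$\ph$-diffuse} if
\[
\lim_{k\to\infty}\ \max_{|\sigma|=k}\ \mu[\sigma]/\ph_k=0.
\]
\end{df}

We omit $\ph$ when it is clear from the context. For a diffuse $\mu$ and any $\eps>0$, the outer $\mu$-measure of a set $E$ is at most $\eps\MM^\ph(E)$. So $\mu$ vanishes on $\sigma$-finite sets, and \emph{every Borel set of positive $\mu$-measure is large}. For instance, Lebesgue measure shows that $\R^n$ is large for $\HH^s$ when $0<s<n$. The converse rests on three classical results.

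\begin{thm}\label{classical}
Let $\ph$ be a gauge.
\begin{enumerate}
\item[(a)] \textup{(Davies \cite{D56}, Sion and Sjerve \cite{SiSj})} Every $\ph$-large subset of $\R^n$ has a compact $\ph$-large subset.
\item[(b)] \textup{(Besicovitch \cite{B56}, Rogers \cite{Ro})} If $A\subseteq\R^n$ is compact and $\ph$-large, then $\HH^g(A)>0$ for some gauge $g$ with $g(r)/\ph(r)\to0$ as $r\to0$.
\item[(c)] \textup{(Frostman; see \cite[Section 3.1]{BP})} If $A\subseteq \R^n$ is compact and $\HH^g(A)>0$, then $A$ carries a nonzero measure that gives mass at most $g(r)$ to every ball of diameter $r$.
\end{enumerate}
\end{thm}

\begin{cor}\label{exists}
After a translation, every large set $A\subseteq\R^n$ has the property that $\iota(A\cap[0,1)^n)$ contains the support of a diffuse probability measure on $X$.
\end{cor}
\begin{proof}
By Theorem \ref{classical}, $A$ carries a nonzero measure that gives mass $O(g(2^{-k}))=o(\ph_k)$ to the cubes of side $2^{-k}$. Translate so that $[0,1)^n$ has positive mass, and push this part forward by $\iota$. Then restrict to a compact subset of $\iota(A\cap[0,1)^n)$ of positive mass, and normalize.
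\end{proof}

Throughout the paper $K=2^{10}$. In the next lemma, think of $\mu_i$ as a piece that survives with probability $p_i$, and of $c_i$ as the cost of covering it.

\begin{lem}[Percolation]\label{perc}
Let $\tau\in\Omega$ and $l\ge|\tau|$. For $1\le i\le N$ let $\mu_i$ be a measure carried by $[\tau]$, let $p_i\in[0,1]$, and let $c_i\ge0$. Put $\mu=\sum_i p_i\mu_i$ and $a=\mu(X)$. Suppose that
\begin{enumerate}
\item[(a)] $\mu[\sigma]\le\ph_{|\sigma|}$ whenever $|\tau|\le|\sigma|\le l$,
\item[(b)] $\sum_i\mu_i[\sigma]\le\ph_{|\sigma|}$ whenever $|\sigma|>l$, and
\item[(c)] $\mu_i(X)\le\ph_l\le a/16$ for all $i$.
\end{enumerate}
Then there are a set $S\subseteq\{1,\dots,N\}$ and a measure $\nu\le4\sum_{i\in S}\mu_i$ such that
\[
\nu(X)=a,\qquad \nu[\sigma]\le K\ph_{|\sigma|}\ \text{ for }|\sigma|\ge|\tau|,\qquad \sum_{i\in S}c_i\le4\sum_{i=1}^N p_ic_i.
\]
\end{lem}
\begin{proof}
Put each $i$ into $S$ independently with probability $p_i$, and let $\xi=\sum_{i\in S}\mu_i$. For every string $\sigma$ we have $\E\,\xi[\sigma]=\mu[\sigma]$ and, by (c),
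\begin{equation}\label{var}
\Var\xi[\sigma]\le\sum_ip_i\,\mu_i[\sigma]^2\le\ph_l\,\mu[\sigma].
\end{equation}

For each integer $t\ge0$ take the least $k\in[|\tau|,l]$ with $2^t\ph_l\le\ph_k<2^{t+1}\ph_l$, if there is one, and call it a \emph{test level}. For each $k\in[|\tau|,l]$ there is then a test level $k'\le k$ with $\ph_{k'}\le2\ph_k$. Define the energy
\[
\mathcal E=\sum_{k\text{ a test level}}\ \sum_{|\sigma|=k}\frac{(\xi[\sigma]-\mu[\sigma])^2}{\ph_k}.
\]
By \eqref{var}, $\E\,\mathcal E\le a\sum_t2^{-t}=2a$. Each of the three events
\[
\mathcal E>8a,\qquad \xi(X)<a/2,\qquad \sum_{i\in S}c_i>4\sum_ip_ic_i
\]
has probability at most $1/4$. For the first and third this is Markov's inequality. For the second it is Chebyshev's inequality, since $\Var\xi(X)\le\ph_la\le a^2/16$. Fix an outcome in which none of them occurs.

Call $\sigma$ \emph{overloaded} if $|\sigma|$ is a test level and $\xi[\sigma]>128\ph_{|\sigma|}$. By (a), such a string has $\xi[\sigma]-\mu[\sigma]\ge\xi[\sigma]/2$, so it contributes at least $32\,\xi[\sigma]$ to $\mathcal E$. The overloaded cones therefore have total $\xi$-measure at most $\mathcal E/32\le a/4$. Let $\xi'$ be the restriction of $\xi$ to the complement of their union. Then $\xi'(X)\ge a/4$.

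We have $\xi'[\sigma]\le128\ph_{|\sigma|}$ at test levels, and hence $\xi'[\sigma]\le256\ph_{|\sigma|}$ whenever $|\tau|\le|\sigma|\le l$. For $|\sigma|>l$ we have $\xi'[\sigma]\le\ph_{|\sigma|}$ by (b). So $\nu=(a/\xi'(X))\,\xi'$ is as required.
\end{proof}

For our first use of Lemma \ref{perc} we need pieces whose mass equals their cost.

\begin{lem}\label{fill}
Let $\mu\neq0$ be a diffuse measure carried by $[\rho]$, with $\mu[\sigma]\le\ph_{|\sigma|}/2$ for all $\sigma\succeq\rho$. Then there are a diffuse measure $\mu^*$ and a finite set $U$ of extensions of $\rho$ such that
\begin{enumerate}
\item[(a)] $\supp\mu^*\subseteq\supp\mu\cap[U]$,
\item[(b)] $\mu^*[\sigma]\le\ph_{|\sigma|}$ for all $\sigma\succeq\rho$, and
\item[(c)] $\mu(X)\le\mu^*(X)=\wt_\ph(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
Only strings $\sigma\succeq\rho$ are considered in this proof. We define measures $\theta_i$ and numbers $T_i$, starting with $\theta_0=2\mu$ and $T_0=2$. Say that $\sigma$ is \emph{full} at step $i$ if $\theta_i[\sigma]=\ph_{|\sigma|}$, and let $O_i$ be the union of the full cones. We maintain the conditions
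\[
\theta_i[\sigma]\le\ph_{|\sigma|}\text{ for all }\sigma,\qquad 2\mu\le\theta_i\le T_i\mu,\qquad \theta_i=T_i\mu\text{ outside }O_i.
\]
In particular $\theta_i$ is diffuse, so only finitely many strings are full.

If $\mu(O_i)\ge\mu(X)/2$, we stop. Otherwise, for each $\sigma$ with $\theta_i([\sigma]\setminus O_i)>0$, let
\[
t_\sigma=1+\frac{\ph_{|\sigma|}-\theta_i[\sigma]}{\theta_i([\sigma]\setminus O_i)}.
\]
Such a $\sigma$ is not full, so $t_\sigma\ge\ph_{|\sigma|}/\theta_i[\sigma]>1$. Since $\theta_i$ is diffuse, there is a least $t_\sigma$; call it $t$. Let $\theta_{i+1}$ be $\theta_i$ on $O_i$ and $t\theta_i$ outside $O_i$, and let $T_{i+1}=tT_i$. The conditions are preserved, full strings remain full, and at least one new string becomes full.

Suppose we never stop. Then $T_i\,\mu(X)/2<\theta_i(X\setminus O_i)\le\ph_{|\rho|}$ for all $i$, so the $T_i$ are bounded by some $T$. Every string that ever becomes full lies in the finite set $\{\sigma:T\mu[\sigma]\ge\ph_{|\sigma|}\}$, a contradiction.

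So we stop at some step $i$. Let $\mu^*$ be the restriction of $\theta_i$ to the clopen set $O_i$, and let $U$ be the set of minimal full strings. Then $\wt_\ph(U)=\mu^*(X)\ge2\mu(O_i)\ge\mu(X)$.
\end{proof}

\begin{lem}\label{thin}
Let $\mu$ be a diffuse probability measure, let $w>0$, and let $m$ be so large that $w\mu[\sigma]\le\ph_{|\sigma|}/2$ whenever $|\sigma|\ge m$. Then there is a diffuse probability measure $\nu$ with $\supp\nu\subseteq\supp\mu$ such that
\begin{enumerate}
\item[(a)] $\nu[\sigma]=\mu[\sigma]$ whenever $|\sigma|\le m$,
\item[(b)] $w\nu[\sigma]\le K\ph_{|\sigma|}$ whenever $|\sigma|\ge m$, and
\item[(c)] for each $\tau$ of length $m$, the set $\supp\nu\cap[\tau]$ is covered by a finite set of extensions of $\tau$ of weight at most $4w\mu[\tau]$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\tau$ of length $m$ with $\mu[\tau]>0$, and choose $l\ge m$ with $\ph_l\le w\mu[\tau]/16$. For each $\rho\succeq\tau$ of length $l$ with $\mu[\rho]>0$, apply Lemma \ref{fill} to the restriction of $w\mu$ to $[\rho]$. This gives a measure $\mu_\rho$ and a set $U_\rho$. Let
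\[
p_\rho=w\mu[\rho]/\mu_\rho(X)\le1,\qquad c_\rho=\wt_\ph(U_\rho)=\mu_\rho(X).
\]

We check the hypotheses of Lemma \ref{perc}. The measure $\sum_\rho p_\rho\mu_\rho$ agrees with $w\mu$ on the cones $[\sigma]$ with $\sigma\succeq\tau$ and $|\sigma|\le l$. This gives hypothesis (a), with $a=w\mu[\tau]$. Hypothesis (b) holds because the $\mu_\rho$ are carried by disjoint cones of length $l$. Hypothesis (c) holds because $\mu_\rho(X)=\mu_\rho[\rho]\le\ph_l$.

We obtain a set $S$ and a measure $\nu_\tau$ of mass $w\mu[\tau]$. The measure $\nu_\tau$ is diffuse and its support lies in $\supp\mu$. The support is covered by $\bigcup_{\rho\in S}U_\rho$, whose weight is at most $4\sum_\rho p_\rho c_\rho=4w\mu[\tau]$. Now take $\nu=w^{-1}\sum_\tau\nu_\tau$.
\end{proof}

We shall iterate rounds of percolation and pass to the limit as follows.

\begin{lem}\label{limit}
Let $k_0<k_1<\cdots$, and let $\lambda_0,\lambda_1,\dots$ be measures such that $\supp\lambda_{j+1}\subseteq\supp\lambda_j$ and $\lambda_{j+1}[\sigma]=\lambda_j[\sigma]$ for $|\sigma|\le k_j$. Then there is a measure $\lambda$ such that, for all $j$, we have $\supp\lambda\subseteq\supp\lambda_j$ and $\lambda[\sigma]=\lambda_j[\sigma]$ for $|\sigma|\le k_j$.
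\end{lem}
\begin{proof}
The prescribed values on cones are consistent, so they define a measure $\lambda$. If $x\in\supp\lambda$, then each cone containing $x$ has positive $\lambda_i$-measure for all large $i$. It therefore meets the closed set $\supp\lambda_j$, and so $x\in\supp\lambda_j$.
\end{proof}

\section{Equivalence of two measures}\label{sec:measures}

We now consider two Euclidean spaces $\R^n$ and $\R^{n'}$ with gauges $\ph$ and $\ph'$. Objects that belong to the second are marked with a prime.

\begin{df}
A probability measure $\nu$ on $X$ is \emph{$\ph$-calibrated along} $m_0<m_1<\cdots$ if for every $j$,
\begin{enumerate}
\item[(C1)] $\nu[\sigma]\le K2^{-j}\ph_{|\sigma|}$ whenever $m_j\le|\sigma|\le m_{j+1}$, and
\item[(C2)] for each $\tau$ of length $m_j$, the set $\supp\nu\cap[\tau]$ is covered by a finite set of extensions of $\tau$ of weight at most $2^{j+2}\nu[\tau]$.
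\end{enumerate}
\end{df}

By (C1) a calibrated measure is diffuse, so its support is large. Condition (C2) says that it is only just large.

\begin{pro}\label{calibrate}
Let $\mu$ and $\mu'$ be probability measures on $X$ and $X'$ that are $\ph$-diffuse and $\ph'$-diffuse, and let $M_0,M_1,\dots$ be integers. Then there are measures $\nu$ and $\nu'$ with $\supp\nu\subseteq\supp\mu$ and $\supp\nu'\subseteq\supp\mu'$ that are $\ph$-calibrated and $\ph'$-calibrated along a common sequence with $m_j\ge M_j$.

Moreover, there are positive numbers $r_j$, with $r_0=1$ and $r_{j+1}\le r_j/4$, such that every nonzero value of $\nu$ or $\nu'$ on a cone of length $m_j$ lies in $[r_{j+1},r_j]$.
\end{pro}
\begin{proof}
Start with $\mu_0=\mu$, $\mu_0'=\mu'$ and $r_0=1$. At stage $j$ we have diffuse probability measures $\mu_j,\mu_j'$ and a number $r_j>0$. Choose $m_j\ge M_j$, larger than all earlier $m_i$, so that Lemma \ref{thin} applies to both measures with $w=2^j$ and $m=m_j$, and so that both give mass at most $r_j$ to every cone of length $m_j$. Choose a positive $r_{j+1}\le r_j/4$ below all their nonzero values on these cones. Let $\mu_{j+1}$ and $\mu'_{j+1}$ be given by Lemma \ref{thin}.

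Let $\nu$ and $\nu'$ be the limits provided by Lemma \ref{limit}. Since $\nu$ agrees with $\mu_{j+1}$ up to length $m_{j+1}$, Lemma \ref{thin}(b) gives (C1). Since $\supp\nu\subseteq\supp\mu_{j+1}$ and $\nu$ agrees with $\mu_j$ at length $m_j$, Lemma \ref{thin}(c) gives (C2). The latter agreement also gives the last assertion. The same applies to $\nu'$.
\end{proof}

On the support of a calibrated measure, the Hausdorff measure is determined up to a constant factor by the numbers $r_j$ alone. The original gauge is forgotten.

\begin{thm}\label{model}
Let $A\subseteq\R^n$ be $\ph$-large and let $A'\subseteq\R^{n'}$ be $\ph'$-large. There are a gauge $\psi$ with $\psi(r)/r\to\infty$ as $r\to0$, a constant $L$, compact sets $C\subseteq A$ and $C'\subseteq A'$, and continuous surjections $F:C\to[0,1]$ and $F':C'\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] All but countably many points of $[0,1]$ have exactly one preimage under $F$ and exactly one under $F'$.
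\item[(b)] For every $E\subseteq[0,1]$, both $\HH^\ph(F^{-1}E)$ and $\HH^{\ph'}(F'^{-1}E)$ lie between $L^{-1}\HH^\psi(E)$ and $L\HH^\psi(E)$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Proposition \ref{calibrate} to measures given by Corollary \ref{exists}, and let $C=\supp\nu$ and $C'=\supp\nu'$. Let $\psi(r_j)=2^jr_j$, let $\psi$ be linear on each interval $[r_{j+1},r_j]$, and put $\psi(0)=0$ and $\psi(r)=r$ for $r\ge1$. Since $\psi(r_{j+1})\le\psi(r_j)/2$, this is a gauge. Checking the endpoints shows that
\begin{equation}\label{psi}
2^jr\le\psi(r)\le2^{j+1}r\qquad(r_{j+1}\le r\le r_j).
\end{equation}
In particular $\psi(r)/r\to\infty$. We treat $C$; the argument for $C'$ is identical.

Let $\Sigma_j$ be the set of strings $\tau$ of length $m_j$ with $\nu[\tau]>0$. Tile $[0,1]$ by closed intervals $I_\tau$, $\tau\in\Sigma_j$, of lengths $|I_\tau|=\nu[\tau]$, placed in lexicographic order. Each $I_\tau$ is the union of the intervals of the extensions of $\tau$ in $\Sigma_{j+1}$. For $x\in C$ let the \emph{address} $F(x)$ be the unique point of $\bigcap_jI_{x\restrict m_j}$. The map $F$ is continuous because $r_j\to0$. It is onto because every point of $[0,1]$ lies in a nested sequence of these intervals. That sequence is unique unless the point is an endpoint of some $I_\tau$, which proves (a).

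In view of \eqref{net}, for (b) it is enough to prove that
\begin{equation}\label{compare}
\HH^\psi(E)\le4K\,\MM^\ph(F^{-1}E)\qquad\text{and}\qquad\MM^\ph(F^{-1}E)\le24\,\HH^\psi(E).
\end{equation}

Let $U$ be a cover of $F^{-1}E$ by strings of length at least $m_J$. For $\sigma\in U$ take $j\ge J$ with $m_j\le|\sigma|<m_{j+1}$, and replace $\sigma$ by the intervals $I_\tau$ with $\sigma\preceq\tau\in\Sigma_{j+1}$. Their lengths lie in $[r_{j+2},r_{j+1}]$. By \eqref{psi} and (C1),
\[
\sum_{\sigma\preceq\tau\in\Sigma_{j+1}}\psi(|I_\tau|)\le2^{j+2}\nu[\sigma]\le4K\ph_{|\sigma|}.
\]
Since $F$ is onto, the intervals obtained from all $\sigma\in U$ cover $E$. They have length at most $r_{J+1}$, and letting $J\to\infty$ gives the first inequality in \eqref{compare}.

For the second, recall that $\HH^\psi$ on the line can be computed using covers by nondegenerate closed intervals. Let $I$ be such an interval, with $r_{j+1}<|I|\le r_j$. The intervals $I_\tau$, $\tau\in\Sigma_{j+1}$, that meet $I$ have total length at most $|I|+2r_{j+1}\le3|I|$, and the corresponding cones cover $F^{-1}I$. By (C2) and \eqref{psi}, the set $F^{-1}I$ is covered by strings of length at least $m_{j+1}$ with total weight at most
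\[
2^{j+3}\cdot3|I|\le24\,\psi(|I|).
\]
Summing over a cover of $E$ by intervals of length at most $r_J$, and letting $J\to\infty$, completes the proof.
\end{proof}

\begin{thm}\label{local}
Let $A$ be $\ph$-large and let $A'$ be $\ph'$-large. Then there are a compact $\ph$-large set $D\subseteq A$, a compact $\ph'$-large set $D'\subseteq A'$, a homeomorphism $h:D\to D'$, and a constant $c>0$ such that
\[
c^{-1}\HH^\ph(E)\le\HH^{\ph'}(hE)\le c\,\HH^\ph(E)\qquad\text{for all }E\subseteq D.
\]
\end{thm}
\begin{proof}
In the setting of Theorem \ref{model}, choose a compact set $Z\subseteq[0,1]$ of positive Lebesgue measure that avoids the exceptional points in (a). It is $\psi$-large because Lebesgue measure is $\psi$-diffuse. The maps $F$ and $F'$ restrict to homeomorphisms from $D=F^{-1}Z$ and $D'=F'^{-1}Z$ onto $Z$. By (b), both change the measure of any set by at most a factor of $L$. So $D$ and $D'$ are large, and we may take $h=F'^{-1}\circ F$ and $c=L^2$.
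\end{proof}

Theorem \ref{local} is compatible with M\'ath\'e's theorem. When $\ph(r)=r^s$, the map $h$ respects the sets of finite $\HH^s$-measure, but it is not required to respect any other dimension. We expect that the constant can be removed.

\begin{con}
In Theorem \ref{local} one can take $c=1$.
\end{con}

\section{Being a homogeneous forcing}\label{sec:forcing}

Let $\B_\ph(A)$ be the Boolean completion of $\P_\ph(A)$. Two conditions are compatible exactly when their intersection is large. If $D\subseteq A$ is large, then the part of $\P_\ph(A)$ below $D$ is $\P_\ph(D)$, and the relative algebra of $\B_\ph(A)$ below $D$ is $\B_\ph(D)$.

The next lemma is known (Davies \cite{D68}). We include the short proof that Theorem \ref{model} affords.

\begin{lem}\label{antichain}
Every large set contains $\cont$ pairwise disjoint large sets.
\end{lem}
\begin{proof}
Apply Theorem \ref{model} with $A'=A$ and $\ph'=\ph$. Since $2^{-k}/\psi_k\to0$, there is an infinite set $J\subseteq\omega$ so sparse that
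\[
2^{|J\cap[0,k)|-k}/\psi_k\to0.
\]
For $v\in2^J$ let $E_v$ be the set of reals in $[0,1)$ whose binary digits in the positions of $J$ are given by $v$. Choosing the remaining digits by tosses of a fair coin defines a $\psi$-diffuse probability measure carried by $E_v$. So the sets $E_v$ are disjoint and $\psi$-large. By Theorem \ref{model}(a) and (b), the Borel sets $F^{-1}E_v$ are $\ph$-large.
\end{proof}

The passage from local to global isomorphism is a standard exhaustion argument, completed by the Cantor--Bernstein theorem for Boolean algebras.

\begin{thm}[Sikorski \cite{Si}, Tarski \cite{Ta}]\label{CB}
If each of two $\sigma$-complete Boolean algebras is isomorphic to a relative algebra of the other, then they are isomorphic.
\end{thm}

\begin{thm}\label{main}
If $A\subseteq\R^n$ is $\ph$-large and $A'\subseteq\R^{n'}$ is $\ph'$-large, then
\[
\B_\ph(A)\cong\B_{\ph'}(A').
\]
\end{thm}
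\begin{proof}
List the conditions of $\P_\ph(A)$ as $(A_\alpha)_{\alpha<\cont}$. By Lemma \ref{antichain}, there are pairwise disjoint $\ph'$-large sets $A'_\alpha\subseteq A'$, $\alpha<\cont$. We define a set $G\subseteq\cont$, and conditions $D_\alpha,D'_\alpha$ for $\alpha\in G$, by recursion.

If $A_\alpha$ is compatible with $D_\beta$ for some $\beta\in G$ with $\beta<\alpha$, leave $\alpha$ out of $G$. Otherwise put $\alpha$ into $G$, and use Theorem \ref{local} to choose $D_\alpha\subseteq A_\alpha$ and $D'_\alpha\subseteq A'_\alpha$. The homeomorphism between them preserves Borel sets and $\sigma$-finite sets in both directions, so $\P_\ph(D_\alpha)\cong\P_{\ph'}(D'_\alpha)$.

The $D_\alpha$ form a maximal antichain in $\P_\ph(A)$, and the $D'_\alpha$ form an antichain in $\P_{\ph'}(A')$. Therefore
\[
\B_\ph(A)\cong\prod_{\alpha\in G}\B_\ph(D_\alpha)\cong\prod_{\alpha\in G}\B_{\ph'}(D'_\alpha).
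\]
The last product is isomorphic to the relative algebra of $\B_{\ph'}(A')$ below $\bigvee_{\alpha\in G}D'_\alpha$. By symmetry, $\B_{\ph'}(A')$ is also isomorphic to a relative algebra of $\B_\ph(A)$. Now apply Theorem \ref{CB}.
\end{proof}

Taking $\ph'=\ph$ and $A'\subseteq A$ answers \cite[Problem 5.1]{ES}.

\begin{cor}\label{homog}
Every forcing $\P_\ph(A)$ with $A$ large is homogeneous. In particular the forcings $\P_s(\R^n)$, $0<s<n$, are homogeneous, and they are all equivalent to $\P_2(\R^3)$.
\end{cor}

\section{From forcings to ideals}\label{sec:ideals}

In Theorem \ref{local} we were free to shrink both sets. Homogeneity of the ideal calls for a map defined on all of the first set, and this changes the answer.

The proof of \cite[Theorem 2.1]{ES} maps $\R^3$ into a set of dimension $5/2$ and exploits the gap between the two dimensions. Below an arbitrary large set there may be no such gap. We use calibration to make a target that is only just large, and then pull back a percolation from the target.

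\begin{thm}\label{pull}
Let $B\subseteq\R^n$ be $\ph$-large and let $A'\subseteq\R^{n'}$ be $\ph'$-large. There is a compact $\ph'$-large set $C\subseteq A'$ such that every Borel function $f:B\to C$ maps some compact $\ph$-large subset of $B$ onto an $\HH^{\ph'}$-null set.
\end{thm}
\begin{proof}
We work in $X$ and $X'$. By Corollary \ref{exists}, let $\mu$ be a $\ph$-diffuse probability measure with support in $B$. Choose $l_0<l_1<\cdots$ such that
\begin{equation}\label{lj}
\mu[\sigma]\le4^{-j}\ph_{|\sigma|}\qquad(|\sigma|\ge l_j),
\end{equation}
and choose $M_j$ with $\ph'_{M_j}\le2^{-j}\ph_{l_j}$. By Corollary \ref{exists} and Proposition \ref{calibrate}, $A'$ contains the support $C$ of a measure that is $\ph'$-calibrated along a sequence with $m_j\ge M_j$. The set $C$ is compact and $\ph'$-large. Summing (C2) over $\tau$ and passing to minimal strings, we find a finite prefix-free cover $U_j$ of $C$ with
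\begin{equation}\label{Uj}
\wt_{\ph'}(U_j)\le2^{j+2},\qquad \ph'_{|u|}\le2^{-j}\ph_{l_j}\quad(u\in U_j).
\end{equation}

Let $f:B\to C$ be Borel. By Lusin's theorem, $f$ is continuous on a compact set $D\subseteq\supp\mu$ with $\mu(D)>0$. Let $\lambda_0$ be the restriction of $\mu$ to $D$. We construct measures $\lambda_i$, each bounded by a constant multiple of $\mu$, and integers $k_0<k_1<\cdots$, such that
\begin{enumerate}
\item[(1)] $\supp\lambda_{i+1}\subseteq\supp\lambda_i$, and $\lambda_{i+1}[\sigma]=\lambda_i[\sigma]$ for $|\sigma|\le k_i$;
\item[(2)] $\lambda_{i+1}[\sigma]\le K2^{-i}\ph_{|\sigma|}$ for $|\sigma|\ge k_i$;
\item[(3)] $f(\supp\lambda_{i+1})$ is covered by a set of strings of $\ph'$-weight at most $2^{-i}$.
\end{enumerate}

Suppose $\lambda_i\le\Lambda\mu$ has been defined. It is diffuse, so we can choose $k_i$, larger than its predecessors, with $2^i\lambda_i[\sigma]\le\ph_{|\sigma|}$ for $|\sigma|\ge k_i$. Fix $\tau$ of length $k_i$ with $\lambda_i[\tau]>0$. Let $\theta$ be the restriction of $2^i\lambda_i$ to $[\tau]$, and let $a=\theta(X)$. For a large $j$ put
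\[
p=3^{-j},\qquad l=l_j.
\]
For $u\in U_j$ let $\theta_u$ be the restriction of $\theta$ to $f^{-1}[u]$, so that $\theta=\sum_u\theta_u$. For each $u$ with $\theta_u\ne0$ take
\[
q_u=\left\lceil\frac{\theta_u(X)}{p\,\ph_l}\right\rceil
\]
copies of the measure $\theta_u/(pq_u)$. Give each copy survival probability $p$ and cost $\ph'_{|u|}$.

We apply Lemma \ref{perc} to all these copies. Their mean measure is $\theta$, so hypothesis (a) holds by the choice of $k_i$. Their sum is $\theta/p$, and by \eqref{lj},
\[
\theta[\sigma]/p\le2^i\Lambda\,(3/4)^j\,\ph_{|\sigma|}\qquad(|\sigma|>l).
\]
So hypothesis (b) holds for large $j$. Each copy has mass at most $\ph_l$, and for large $j$ we have $l\ge k_i$ and $\ph_l\le a/16$, which gives (c). By \eqref{Uj}, the expected cost is
\[
p\sum_uq_u\ph'_{|u|}\le p\wt_{\ph'}(U_j)+\sum_u\theta_u(X)\frac{\ph'_{|u|}}{\ph_l}\le4\left(\frac23\right)^j+2^{-j}a,
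\]
which tends to $0$ as $j\to\infty$.

Let $\nu_\tau\le4\theta/p$ be the measure given by the lemma, and let $V_\tau$ be the set of those $u$ that have a surviving copy. Then $\nu_\tau$ has mass $a$ and is carried by the closed set $D\cap f^{-1}[V_\tau]$. The weight of $V_\tau$ is at most four times the expected cost. There are only finitely many $\tau$, so we may take $j$ large enough that $\sum_\tau\wt_{\ph'}(V_\tau)\le2^{-i}$. Then $\lambda_{i+1}=2^{-i}\sum_\tau\nu_\tau$ is bounded by a multiple of $\lambda_i$ and satisfies (1)--(3).

Let $\lambda$ be the limit given by Lemma \ref{limit}, and let $Z=\supp\lambda$. The measure $\lambda$ has mass $\mu(D)>0$. By (2), it satisfies $\lambda[\sigma]\le K2^{-i}\ph_{|\sigma|}$ for $k_i\le|\sigma|\le k_{i+1}$. Thus $\lambda$ is diffuse and $Z$ is $\ph$-large. By (3), $f(Z)$ has covers of arbitrarily small weight. As every $\ph'_k$ is positive, the shortest lengths in these covers tend to infinity, and so $\MM^{\ph'}(f(Z))=0$.
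\end{proof}

The following answers \cite[Problem 5.2]{ES}. Every large set is an example, and so is each of its large subsets.

\begin{cor}\label{nowhere}
For every $\ph$-large set $B\subseteq\R^n$, the ideal of subsets of $B$ of $\sigma$-finite $\HH^\ph$-measure is not homogeneous.
\end{cor}
\begin{proof}
Apply Theorem \ref{pull} with $A'=B$ and $\ph'=\ph$ to get a large set $C\subseteq B$. For any Borel $f:B\to C$ there is a large set $Z$ such that $f(Z)$ is null. Then $f(Z)$ is in the ideal, while its preimage contains $Z$ and is not.
\end{proof}

\section{Applications}

Forcing with $\P_\ph(A)$ adds a \emph{generic point}. It lies in every Borel set of the generic filter, and in no $\sigma$-finite Borel set coded in the ground model \cite[Section 2.1]{Za}. One might hope to tell the forcings $\P_s(\R^n)$ apart by the dimensions of the reals they add. The next result shows why this fails.

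\begin{cor}
Let $0<s<n$. The generic point for $\P_s(\R^n)$ lies in a compact set of Hausdorff dimension $s$ coded in the ground model. Nevertheless, the extension contains a real that lies in no Borel subset of $\R$ of dimension less than $1$ coded in the ground model.
\end{cor}
\begin{proof}
By Corollary \ref{exists} and Proposition \ref{calibrate} with $M_j=j^2$, every condition contains the support $C$ of a measure calibrated along a sequence with $m_j\ge j^2$. By (C2), for each $\eps>0$ the set $C$ has covers whose weight for the gauge $r^{s+\eps}$ is at most $2^{j+2-\eps j^2}$. So $C$ has dimension at most $s$, and exactly $s$ because it is large. The compact conditions of dimension $s$ are therefore dense, which proves the first claim.

For the second, let $\ph'$ be a gauge with $\ph'(r)=r\log(1/r)$ for small $r>0$. Lebesgue measure shows that $\R$ is $\ph'$-large, and every set of dimension less than $1$ is $\HH^{\ph'}$-null. By Theorem \ref{main}, each generic extension by $\P_s(\R^n)$ is also a generic extension by $\P_{\ph'}(\R)$. The generic point for the latter forcing is the required real.
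\end{proof}

\end{document}
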